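# Improvability of the dominant energy scalar by a conformal barrier and Hahn–Banach

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Lee proved that either the dominant energy scalar of an initial data set can be raised by compactly supported deformations, or there is a lapse-shift pair solving the modified adjoint constraint equations and a null-vector equation. We give a short, self-contained proof. It uses one explicit conformal deformation and the Hahn–Banach theorem, and needs neither a local surjectivity theorem nor a genericity argument. It also shows that the pair can be taken future causal with positive lapse, which makes the alternative exact.

## 1. Introduction

Let $\Omega$ be a compact connected $n$-manifold, $n\ge3$, with nonempty smooth boundary and interior $M$. Initial data are pairs $z=(\gamma,\tau)$ of a Riemannian metric and a symmetric $(2,0)$-tensor. Put
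$$2\mu_z=R_\gamma+\tfrac1{n-1}(\operatorname{tr}_\gamma\tau)^2-|\tau|_\gamma^2,\qquad J_z=\operatorname{div}_\gamma\tau,\qquad \Phi(z)=(2\mu_z,J_z).$$
The *dominant energy scalar* is $\sigma(z)=2(\mu_z-|J_z|_\gamma)$.

Let $\mathcal X=C^{4,\alpha}(\Omega)\times C^{3,\alpha}(\Omega)$, with $0<\alpha<1$, and let $\mathcal X_c$ be the subspace of pairs compactly supported in $M$. Fix initial data $z_0=(g,\pi)\in\mathcal X$. Unmarked quantities such as $\mu$, $J$ and $|\cdot|$ refer to $z_0$. The linearized modified constraint operator of Corvino and Huang [CH] is
$$P(h,w)=D\Phi|_{z_0}(h,w)+(0,\tfrac12h\cdot J),\qquad (h\cdot J)^i=g^{ij}h_{jk}J^k .$$
Its formal $L^2$ adjoint $P^*$ acts on *lapse-shift pairs* $(f,X)$, consisting of a function and a vector field.

**Definition** ([HL]). The dominant energy scalar is *improvable* at $z_0$ if $z_0$ has a neighborhood $\mathcal U\subset\mathcal X$ with the following property. For every $V\subset\subset M$ there are $\epsilon,C>0$ such that, for all $z\in\mathcal U$ and $u\in C_c^{0,\alpha}(V)$ with $\|u\|_{C^{0,\alpha}}<\epsilon$, some $(h,w)\in C^{2,\alpha}_c(M)$ satisfies $\|(h,w)\|_{C^{2,\alpha}}\le C\|u\|_{C^{0,\alpha}}$ and
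$$\sigma(z+(h,w))\ge\sigma(z)+u. \tag{1}$$

### Previous results

Corvino and Huang [CH] proved improvability when $P^*$ is injective, building on [C, CS, CD]. The main theorem of Huang and Lee [HL, Theorem 5] assumes in addition that $z_0\in C^5_{\rm loc}(M)\times C^4_{\rm loc}(M)$. It states that either $\sigma$ is improvable at $z_0$, or there is a nontrivial solution on $M$ of
$$P^*(f,X)=0,\qquad 2fJ+|J|X=0. \tag{$\star$}$$

Their proof has two substantial parts. The first extends the local surjectivity theorem of [CH] to a family of operators depending on a function $\varphi$. That theorem rests on weighted coercivity estimates, weighted Schauder estimates and an iteration. The second part differentiates the adjoint equations three times, studies a determinant of size $(n+1)(n+2)/2$ as a polynomial in the 3-jet of $\varphi$, and selects $\varphi$ by Baire category.

I know of no other proof. Hirsch and Huang [HH] rely on this method in their solution of Bartnik's stationary conjecture for positive mass. For ADM mass minimizers, they show by a further argument that the pair is causal.

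### What is new

We give a proof that needs neither part. It yields a stronger statement, without the extra regularity assumption.

**Theorem A.** *Exactly one of the following holds.*

(i) *The dominant energy scalar is improvable at $z_0$.*

(ii) *The system $(\star)$ has a solution $(f,X)\in C^{4,\alpha}_{\rm loc}(M)$ with $f>0$ and $|X|\le2f$.*

*In case (i) one can take $(h,w)\in\mathcal X_c$ with $\|(h,w)\|_{\mathcal X}\le C\|u\|_{C^0}$.*

Our first lemma alone gives the companion result [HL, Theorem 8] on almost improvability.

**Theorem B.** *Let $B\subset M$ be open and nonempty, and let $\delta>0$. Every $z_0$ has the property in the Definition if (1) is replaced by $\sigma(z+(h,w))\ge\sigma(z)+u-\delta\mathbf 1_B$.*

Sections 2–5 prove that (i) or (ii) holds, which contains the Huang–Lee theorem. Section 6 shows that (i) and (ii) exclude each other. It also derives the null perfect fluid spacetime of [HL], with no hypothesis on local symmetries. The application to Bartnik minimizers in [HL, §7] uses their Theorems 5 and 8 only as statements, and is not repeated here.

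The proof exploits the fact that (1) is an inequality, so no equation has to be solved. A conformal change raises $\sigma$ on any compact set, at a cost confined to one small ball. It therefore suffices to find one variation that raises $\sigma$ on that ball to first order and lowers it nowhere. If there is none, Hahn–Banach produces a positive measure on the set of unit vectors $\nu$ with $J=|J|\nu$. The zeroth and first moments of this measure give $f$ and $X$.

### Credit and tools

The barrier in Lemma 1 is of Hopf's type. Similar local conformal deformations appear in Lohkamp [L, §2] and, for scalar curvature, in Qing–Yuan [QY]. Multipliers supported on active constraints, and the differentiation of a minimum, are classical in optimization (John [J], Danskin [D]). As I recall it, the preprint [O] on equality in the Penrose inequality also obtains a causal lapse-shift pair by separation, although I have not checked its text.

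No theorem from these papers, or from [HL] or [CH], is used. The analytic tools are the Hahn–Banach and Riesz representation theorems, Gronwall's inequality, and textbook properties of the Newtonian potential.

## 2. A conformal barrier

Fix an open ball $\mathcal B\subset\mathcal X$ centered at $z_0$, so small that $\frac12g\le\gamma\le2g$ for all $(\gamma,\tau)\in\mathcal B$. For a function $\psi$ put
$$T_\psi(\gamma,\tau)=(e^{-2\psi}\gamma,\ e^{3\psi}\tau).$$

**Lemma 1.** *Let $B\subset M$ be open and nonempty, and let $K\subset M$ be compact. There are $\phi\in C_c^\infty(M)$ and $A,C,s_0>0$ such that, for all $z\in\mathcal B$ and $0\le s\le s_0$,*
$$\sigma(T_{s\phi}z)\ge\sigma(z)+s(\mathbf 1_K-A\mathbf 1_B),\qquad \|T_{s\phi}z-z\|_{\mathcal X}\le Cs .$$

*Proof.* In this proof, norms and derivatives refer to $\gamma$, and all constants are uniform over $z\in\mathcal B$. For $\bar z=(\bar\gamma,\bar\tau)=T_\psi z$, the conformal transformation laws are
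$$\begin{aligned}
2\mu_{\bar z}&=e^{2\psi}\big(2\mu_z+2(n-1)\Delta\psi-(n-1)(n-2)|d\psi|^2\big),\\
|J_{\bar z}|_{\bar\gamma}&=e^{2\psi}\,\big|J_z-(n-1)\tau(d\psi,\cdot)+(\operatorname{tr}\tau)\nabla\psi\big| .
\end{aligned}$$
Suppose $\psi\ge0$ and $|d\psi|\le1$. Since $0\le1-e^{-2\psi}\le2\psi$, there is a constant $\Lambda>0$ such that
$$\sigma(T_\psi z)-\sigma(z)\ge e^{2\psi}Q(\psi),\qquad Q(\psi):=2(n-1)\Delta\psi-\Lambda(|d\psi|+\psi). \tag{2}$$
The operator $Q$ is positively homogeneous, and $Q(\psi_1+\psi_2)\ge Q(\psi_1)+Q(\psi_2)$.

Fix $p\in B$. For each $x\in M\setminus\{p\}$ there is a chart $y$, mapping an open subset of $M$ onto $\mathbb R^n$, with $y(p)=0$ and $|y(x)|<1$. To get one, compose a chart centered at $p$ with a diffeomorphism that fixes $p$ and moves $x$ close to $p$. This is possible because compactly supported diffeomorphisms act transitively on the connected manifold $M\setminus\{p\}$.

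Put $\rho=1-|y|^2$. For $N\ge1$, define $\phi_x\in C_c^\infty(M)$ to be $e^{-N/\rho}$ on $\{|y|<1\}$ and zero elsewhere. On $\{|y|<1\}$,
$$d\phi_x=N\rho^{-2}\phi_x\,d\rho,\qquad 
\Delta\phi_x=\rho^{-4}\phi_x\big((N^2-2N\rho)|d\rho|^2+N\rho^2\Delta\rho\big).$$
On $\{|y|<1\}\setminus B$ we have $0<\rho\le1$, and $|d\rho|$ is bounded away from zero. Hence $Q(\phi_x)\ge\rho^{-4}\phi_x(c_1N^2-c_2N)$ there, with $c_1,c_2>0$ independent of $N$. For large $N$ we obtain $Q(\phi_x)\ge\phi_x$ on all of $M\setminus B$.

Finitely many of the sets $\{\phi_x>0\}$ cover $K$. Let $\phi$ be a multiple of the sum of the corresponding $\phi_x$, so large that $\phi\ge\mathbf 1_K$. Then
$$Q(\phi)\ge\phi\ge\mathbf 1_K\quad\text{on }M\setminus B .$$
Choose $s_0$ with $s_0|d\phi|\le1$, and apply (2) to $\psi=s\phi$. This gives the first inequality outside $B$. On $B$ it holds for large $A$, because $e^{2s\phi}Q(\phi)$ is uniformly bounded. The second inequality holds because $\phi$ is smooth and $\mathcal B$ is bounded. ∎

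*Proof of Theorem B.* Take $\mathcal U=\mathcal B$ and apply Lemma 1 with $K=\overline V$. Put $\epsilon=\min(s_0,\delta/A)$, $s=\|u\|_{C^0}$ and $(h,w)=T_{s\phi}z-z$. ∎

## 3. The scalar $\sigma$ as a minimum

Let $SM$ be the unit sphere bundle of $g$. We regard functions on $M$ also as functions on $SM$. By the Cauchy–Schwarz inequality,
$$\sigma(z)(x)=\min_{\nu\in S_xM}F(z,\nu),\qquad F(z,\nu):=2\mu_z-2\,\frac{\gamma(J_z,\nu)}{|\nu|_\gamma}. \tag{3}$$
The function $F$ depends smoothly on $\nu$ and on the 2-jet of $z$. At $z_0$, the minimum is attained exactly on the closed set
$$\mathcal A=\{\nu\in SM:\ J=|J|\nu\}.$$
The fiber of $\mathcal A$ is one point where $J\ne0$, and is the whole sphere where $J=0$.

Define a linear map $L:\mathcal X_c\to C_c(\mathcal A)$ by $L\xi(\nu)=D_zF(z_0,\nu)\,\xi$. Write $\xi=(h,w)$ and $D\Phi|_{z_0}\xi=(2\dot\mu,\dot J)$. Then
$$L\xi(\nu)=2\dot\mu-2\langle\dot J,\nu\rangle-2h(J,\nu)+\langle J,\nu\rangle h(\nu,\nu).$$
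On $\mathcal A$ the last term equals $h(J,\nu)$. Therefore
$$L\xi(\nu)=\big\langle P\xi,\,(1,-2\nu)\big\rangle . \tag{4}$$

Fix a nonempty open set $B\subset\subset M$ and a function $\beta\in C_c^\infty(M)$ with $\beta\ge\mathbf 1_B$. Consider the condition
$$\text{there is }\xi\in\mathcal X_c\text{ with }L\xi\ge\beta\text{ on }\mathcal A. \tag{I}$$
We show that (I) implies (i), and that its failure implies (ii).

## 4. If (I) holds, then $\sigma$ is improvable

Take $\xi$ as in (I), and let $S=\operatorname{supp}\xi\cup\operatorname{supp}\beta$. Let $\phi_1,A_1$ be given by Lemma 1 for $K=S$, and put $\eta=1/(2A_1)$. We claim that there are a neighborhood $\mathcal U$ of $z_0$ and $t_0>0$ such that
$$\sigma(z+t\xi)\ge\sigma(z)+t(\beta-\eta\mathbf 1_S)\qquad\text{for }z\in\mathcal U,\ 0\le t\le t_0. \tag{5}$$

Outside $S$ there is nothing to prove. If the claim is false, the inequality fails along sequences $z_j\to z_0$, $t_j\downarrow0$ and $x_j\in S$. Choose $\nu_j\in S_{x_j}M$ minimizing $F(z_j+t_j\xi,\cdot)$. By (3),
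$$F(z_j+t_j\xi,\nu_j)-F(z_j,\nu_j)\le\big(\sigma(z_j+t_j\xi)-\sigma(z_j)\big)(x_j)<t_j(\beta(x_j)-\eta).$$
After passing to a subsequence, $\nu_j\to\nu\in S_xM$. By continuity, $\nu$ minimizes $F(z_0,\cdot)$ on $S_xM$, so $\nu\in\mathcal A$. Divide by $t_j$, and use the mean value theorem and the continuity of $D_zF$. In the limit, $L\xi(\nu)\le\beta(x)-\eta$, contrary to (I). This proves (5).

Shrink $\mathcal U$ so that it lies in the ball concentric with $\mathcal B$ of half the radius. Note that $\mathcal U$ has been chosen before $V$.

Given $V\subset\subset M$, let $\phi_2,A_2$ be given by Lemma 1 for $K=\overline V$, and put $\kappa=1/(2A_2)$. For $z\in\mathcal U$ define
$$z_t=T_{\kappa t\phi_2}\,T_{\eta t\phi_1}(z+t\xi).$$
There is $t_1\in(0,t_0]$, independent of $z$, such that for $0\le t\le t_1$ the intermediate data lie in $\mathcal B$ and Lemma 1 applies to both conformal changes. Then $z_t-z\in\mathcal X_c$ and $\|z_t-z\|_{\mathcal X}\le Ct$. Adding the three inequalities gives
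$$\sigma(z_t)-\sigma(z)\ \ge\ t(\beta-\eta\mathbf 1_S)+t(\eta\mathbf 1_S-\tfrac12\mathbf 1_B)+t(\kappa\mathbf 1_{\overline V}-\tfrac12\mathbf 1_B)\ \ge\ \kappa t\,\mathbf 1_{\overline V}.$$
Take $\epsilon=\kappa t_1$, $t=\|u\|_{C^0}/\kappa$ and $(h,w)=z_t-z$. This proves (i), with the estimate stated in Theorem A. ∎

## 5. If (I) fails, then $(\star)$ has a causal solution

**Step 1: a positive functional.** For $v\in C_c(\mathcal A)$ put
$$q(v)=\inf\{c\in\mathbb R:\ v\le c\beta+L\xi\text{ on }\mathcal A\text{ for some }\xi\in\mathcal X_c\}.$$

We first check that $q$ is finite. Given a compact set $K\subset M$, take $\phi$ and $A$ from Lemma 1. For $\nu\in\mathcal A$, (3) gives
$$F(T_{s\phi}z_0,\nu)-F(z_0,\nu)\ge\sigma(T_{s\phi}z_0)-\sigma(z_0)\ge s(\mathbf 1_K-A\beta).$$
Differentiating at $s=0$ yields $\mathbf 1_K\le A\beta+L(-2\phi g,3\phi\pi)$. Hence $q(v)<+\infty$ for every $v$.

Since (I) fails, $0\le c\beta+L\xi$ forces $c\ge0$. So if $c$ is admissible for $v$ and $c'$ is admissible for $-v$, then $c+c'\ge0$. Hence $q(v)>-\infty$.

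It is immediate from its definition that $q$ is sublinear. By Hahn–Banach there is a linear functional $\lambda\le q$ on $C_c(\mathcal A)$. We have $q(v)\le0$ for $v\le0$, and also $q(\pm L\xi)\le0$ and $q(-\beta)\le-1$. Thus $\lambda$ is positive, $\lambda\circ L=0$, and $\lambda(\beta)\ge1$. By the Riesz representation theorem, $\lambda$ is integration against a nonzero positive Radon measure $m$ on $\mathcal A$.

**Step 2: its moments solve $(\star)$.** Define a measure $f$ and a vector-valued measure $X$ on $M$ by
$$\int_M\psi\,df=\int_{\mathcal A}\psi\,dm,\qquad \int_M\langle Y,dX\rangle=-2\int_{\mathcal A}\langle Y,\nu\rangle\,dm,$$
for continuous compactly supported functions $\psi$ and vector fields $Y$. Then $f\ne0$ and $|X|\le2f$. Since $J=|J|\nu$ on $\mathcal A$, we have
$$2fJ+|J|X=0 .$$
By (4) and $\lambda\circ L=0$, the pair $(f,X)$ annihilates $P\xi$ for every $\xi\in\mathcal X_c$. That is, $P^*(f,X)=0$ weakly.

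**Step 3: regularity.** This is the usual argument for Killing-type equations. Work in a chart, and let $U=(f,X_1,\dots,X_n)$ be the components of our measures, viewed as distributions. The letters $a$ and $b$ denote various arrays of coefficients, of class $C^{3,\alpha}$ and $C^{2,\alpha}$ respectively.

Put $H^{ij}=h^{ij}-(\operatorname{tr}h)g^{ij}$. The map $h\mapsto H$ is pointwise invertible, so $H$ and $w$ may be arbitrary smooth compactly supported symmetric matrices. The linearized scalar curvature is $\operatorname{div}\operatorname{div}H-\langle\mathrm{Ric},h\rangle$. Hence
$$P(h,w)=(\partial_i\partial_jH^{ij},\ \partial_jw^{ij})+a\,\partial H+b\,H+a\,w .$$
Here $a$ is built from $g,\partial g,\pi$, while $b$ also involves $\partial^2g$ and $\partial\pi$. Testing first with $w=0$ and then with $H=0$ gives
$$\partial_i\partial_jf=\partial(aU)+bU,\qquad E_{ij}:=\partial_iX_j+\partial_jX_i=aU .$$
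Since $2\partial_i\partial_jX_k=\partial_iE_{jk}+\partial_jE_{ik}-\partial_kE_{ij}$, we conclude that
$$\partial_i\partial_jU=\partial(aU)+bU\qquad\text{for all }i,j. \tag{6}$$

Let $\Gamma$ be the fundamental solution of the Euclidean Laplacian, and let $\chi$ be a cutoff function. By the trace of (6),
$$U=\partial\Gamma*(\chi aU)+\Gamma*(\chi bU)+(\text{a harmonic function}) \tag{7}$$
on any open set where $\chi=1$. Both $\Gamma$ and $\partial\Gamma$ lie in $L^{(n+1)/n}_{\rm loc}$. Since $U$ is a measure, (7) gives $U\in L^p_{\rm loc}$ with $1/p=n/(n+1)$. By Young's inequality, each further use of (7) lowers $1/p$ by $1/(n+1)$. After $n$ more steps, $U\in L^\infty_{\rm loc}$.

On compactly supported functions, convolution with $\Gamma$ maps $L^\infty$ to $C^{1,\alpha}_{\rm loc}$ and $C^{j,\alpha}$ to $C^{j+2,\alpha}_{\rm loc}$ [GT, Chapter 4]. So (7) gives successively $U\in C^{0,\alpha}_{\rm loc},\dots,C^{4,\alpha}_{\rm loc}$. Thus $f$ and $X$ have $C^{4,\alpha}_{\rm loc}$ densities with respect to $dv_g$. These densities, which we denote by the same letters, solve $(\star)$ classically and satisfy $|X|\le2f$.

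**Step 4: positivity.** By (6), locally
$$|\partial^2U|\le C(|U|+|\partial U|). \tag{8}$$
Suppose $f(x_0)=0$. Since $f\ge0$ is $C^2$ and $|X|\le2f$, both $f$ and $X$ are $O(|x-x_0|^2)$. Hence $U$ and $\partial U$ vanish at $x_0$. By (8) and Gronwall's inequality along rays, $U$ vanishes near $x_0$. So the zero set of $f$ is open and closed. As $M$ is connected and $f\not\equiv0$, we get $f>0$. This proves (ii). ∎

The proof of the Huang–Lee theorem is now complete.

## 6. Two complements

### The alternatives exclude each other

Assume (ii). Inequality (8) also holds, with a uniform constant, in the interior of half-ball charts at $\partial\Omega$. By Gronwall's inequality, $f$ is therefore bounded.

Let $\xi\in C^2_c(M)$ be small in $C^2$. By (3), (4) and Taylor's theorem, for all $\nu\in\mathcal A$,
$$\sigma(z_0+\xi)-\sigma(z_0)\le\langle P\xi,(1,-2\nu)\rangle+C\|\xi\|_{C^2}^2 .$$
The right side is affine in $\nu$. By (ii), the vector $-X/(2f)$ lies in the convex hull of the fiber of $\mathcal A$ at each point, so we may substitute it for $\nu$. Multiply by $f$, integrate, and use $P^*(f,X)=0$:
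$$\int_M f\,\big(\sigma(z_0+\xi)-\sigma(z_0)\big)\,dv_g\le C'\|\xi\|_{C^2}^2 .$$
If (i) also held, taking $z=z_0$ and $u=t\beta$ would give $t\int f\beta\,dv_g=O(t^2)$ as $t\downarrow0$. This is impossible, and Theorem A is proved. ∎

### The null perfect fluid spacetime

Huang and Lee construct a spacetime over the set where $f\ne0$ [HL, Theorem 6]. They exclude local symmetries to make this set dense. Here it is all of $M$.

**Corollary C.** *Suppose $\sigma$ is not improvable at $z_0$. Then $\sigma=\sigma(z_0)$ is constant, and $(M,g,\pi)$ is a spacelike slice of a spacetime with a nowhere vanishing future causal Killing field $\mathbf Y$ and Einstein tensor*
$$G=-\tfrac12\sigma\,\mathbf g+\frac{|J|}{4f^2}\,\mathbf Y^\flat\otimes\mathbf Y^\flat. \tag{9}$$
*The field $\mathbf Y$ is null wherever $J\ne0$. If $\sigma\ge0$, the spacetime satisfies the dominant energy condition.*

*Proof.* Take $(f,X)$ from (ii). As in [HL], form the Killing development [BC]
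$$\mathbf g=-4f^2dt^2+g_{ij}(dx^i+X^idt)(dx^j+X^jdt)\qquad\text{on }\mathbb R\times M .$$
Let $\mathbf n$ be the future unit normal of the slices. The Killing field $\mathbf Y=\partial_t=2f\mathbf n+X$ is future causal, and it is null where $J\ne0$.

The slices have second fundamental form $k=-\mathcal L_Xg/(4f)$. The $w$-component of $P^*(f,X)=0$ reads
$$\tfrac12\mathcal L_Xg+2f\big(\pi-\tfrac1{n-1}(\operatorname{tr}\pi)g\big)=0 .$$
Hence $\pi=k-(\operatorname{tr}k)g$, so the induced data are $(g,\pi)$. The Gauss and Codazzi equations give $G(\mathbf n,\mathbf n)=\mu$ and $G(\mathbf n,\cdot)|_{TM}=J^\flat$, in agreement with (9).

For the tangential part of $G$ we use the Hamiltonian form of the Einstein–Hilbert action [ADM]. For any $t$-independent metric of the above form,
$$fR_{\mathbf g}\equiv f\big(R_g+|k|^2-(\operatorname{tr}k)^2\big)\equiv2f\mu+g(X,J)$$
modulo divergences on $M$. Vary $g$ by a smooth compactly supported $h$, keeping $f$ and the vector field $X$ fixed. Let $w$ be the resulting variation of $\pi$. Multiplying the identity by $dv_g$, differentiating and integrating gives
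$$-\int f\langle G|_{TM},h\rangle=\int\Big[\langle D\Phi(h,w),(f,X)\rangle+h(X,J)+\tfrac12\big(2f\mu+\langle X,J\rangle\big)\operatorname{tr}h\Big].$$
By $(\star)$, the right side equals $\frac12\int\big[h(X,J)+f\sigma\operatorname{tr}h\big]$. Since $J=-|J|X/(2f)$, this proves (9).

The trace of (9) shows that $\sigma$ is $C^1$. Where $J\ne0$, the last term of (9) is divergence free, because its coefficient is independent of $t$, $\operatorname{div}\mathbf Y=0$, and $\nabla_{\mathbf Y}\mathbf Y=-\frac12\nabla\big(\mathbf g(\mathbf Y,\mathbf Y)\big)=0$. On the interior of $\{J=0\}$ that term vanishes. The Bianchi identity now gives $d\sigma=0$ on a dense set, so $\sigma$ is constant.

Finally, if $\sigma\ge0$, both terms of (9) are nonnegative on pairs of future causal vectors. ∎
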